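\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Log-H\"older regularity via forward and backward orbits]
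{Log-H\"older regularity of stationary measures via forward and backward orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Monakov's log-H\"older regularity theorems for random
bi-H\"older and bi-Lipschitz homeomorphisms, including the non-stationary versions.
It rests on the Hahn--Banach theorem and Azuma's inequality, and works on any compact
metric space. In the Lipschitz case it doubles the exponent, which then becomes optimal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Outline of the main results}

Bounds on the mass that a stationary measure gives to small balls are a basic tool in
random dynamics. Gorodetski, Kleptsyn and Monakov \cite{GKM} discovered that such bounds
need very little structure. For random diffeomorphisms without a common invariant
measure, a finite moment of the bi-Lipschitz constant already makes all stationary
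measures H\"older. Monakov then treated rougher maps and heavier tails:

\begin{theorem}[Monakov, \cite{Mo}] \label{thm:Mo}
Consider a random homeomorphism of a closed Riemannian manifold, and suppose that no
probability measure is almost surely preserved by it.
\begin{itemize}
\item If the map is bi-H\"older and its logarithmic H\"older constant $\Lambda$ (see
Definition~\ref{def:const}) has a finite moment of some positive order, then all
stationary measures are log-H\"older.
\item If the map is bi-Lipschitz and the logarithm of its bi-Lipschitz constant has a
finite moment of order $\alpha>0$, then all stationary measures are log-H\"older with
exponent $\alpha/2$.
\end{itemize}
\end{theorem}

Both papers argue that averaging contracts an energy of the measure. In \cite{Mo} this
requires sharp asymptotics for a family of truncated singular kernels, a comparison of
two energies in geodesic coordinates, and Wasserstein estimates for auxiliary measures
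built from an $L^2$ density. Two questions suggest themselves:
\begin{itemize}
\item Can the mass of a ball be estimated directly, without energies?
\item The exponent is halved because the energy is quadratic in the measure. Is this
loss necessary?
\end{itemize}

We give a direct proof, and it has no such loss. Informally, the outcome is as follows;
precise statements are in Section~\ref{sec:results}.

\begin{theorem}
Theorem~\ref{thm:Mo} and its non-stationary versions hold on every compact metric space.
In the Lipschitz case they hold with exponent $\alpha$, and in general with no larger
exponent.
\end{theorem}

The proof reduces to one fact about random homeomorphisms, which involves neither
regularity nor moments. The forward orbit of a given initial point and the backward
orbit of a given final point stay close for $k$ steps only with probability exponentially
small in $k$ (Proposition~\ref{prop:sep}). No result of \cite{GKM} or \cite{Mo} is used.

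\subsection{Applications and earlier work}

The classical setting for these questions is the projective action of strongly
irreducible and proximal random matrices. There, H\"older regularity under an exponential
moment is due to Guivarc'h \cite{Gu}. Benoist and Quint \cite[Proposition~4.5]{BQ}
derived log-H\"older regularity from large deviation estimates, and used it to prove the
Central Limit Theorem under a second moment assumption. Our proof also passes from large
deviations to regularity. For i.i.d.\ matrices, the exponent $\alpha$ under a logarithmic
moment of order $\alpha$ was obtained by P\'eneau \cite{Pen} with a pivoting technique,
even for neighborhoods of subspaces. For non-stationary products, an estimate on pairs of
measures was proved in \cite[Appendix~B]{Mo} for use in the Central Limit Theorem of
\cite{GKM2}. We recover this estimate too.

The closest predecessor of Proposition~\ref{prop:sep} that we know is the atom dissolving
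theorem of Gorodetski and Kleptsyn \cite{GK}. In the absence of deterministic images, it
gives an exponential bound for the probability that the two orbits coincide exactly. Its
proof uses the sum of the squared weights of the atoms.

Each of our two ingredients is familiar from another context. The separation argument in
Lemma~\ref{lm:test} is the one behind Dixmier's criterion for invariant means \cite{Di}.
The device of combining a forward and a backward martingale goes back to Lyons and Zheng
\cite{LZ}, and appears in discrete time in Peyre's proof of Carne's bound \cite{Pey}.

Section~\ref{sec:results} contains the statements. The H\"older case is proved in
Section~\ref{sec:Hol} and the Lipschitz case in Section~\ref{sec:Lip}.
Appendix~\ref{app:sharp} shows that the exponent is optimal, and
Appendix~\ref{app:joint} treats pairs of measures.

\section{Main results} \label{sec:results}

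Throughout, $(M,d)$ is a compact metric space. With the topology of uniform convergence,
$\Homeo(M)$ is a separable metrizable group. All measures are Borel, and probability
measures carry the weak-$*$ topology defined by bounded continuous functions. For
probability measures $\mu$ on $\Homeo(M)$ and $\nu$ on $M$ we write
$\mu*\nu=\int f_*\nu\dd\mu(f)$, and call $\nu$ \emph{$\mu$-stationary} when $\mu*\nu=\nu$.

\begin{definition}
We call $\nu$ \emph{$(C,\alpha)$-log-H\"older} if $\nu(B_r(y))\le C|\log r|^{-\alpha}$
for all $y\in M$ and $0<r<1$.
\end{definition}

\begin{definition} \label{def:const}
For $f\in\Homeo(M)$ and $0<\gamma\le1$, let $H_\gamma(f)\in[1,\infty]$ be the least
$H\ge1$ such that
\[
d(f^{\pm1}(z),f^{\pm1}(w))\le H\,d(z,w)^\gamma \quad\text{for all } z\ne w.
\]
Put $\fL(f)=H_1(f)$. Let $\Lip(M)$ be the set of maps with $\fL(f)<\infty$, and $\Hol(M)$
the set of maps with $H_\gamma(f)<\infty$ for some $\gamma$. For $f\in\Hol(M)$ put
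\[
\gamma(f)=\sup\{\gamma: H_\gamma(f)<\infty\},\quad
L(f)=H_{\gamma(f)/2}(f),\quad
\Lambda(f)=\frac{2(1+\log L(f))}{\gamma(f)}.
\]
\end{definition}

These are the notions of \cite{Mo}, with two tacit conventions made explicit. The first
is $r<1$: the bound is trivial for $1\le r\le\diam M$ after enlarging $C$, and cannot hold
as $r\to\infty$. The second is $H\ge1$, which is automatic if $\gamma=1$ or
$\diam M\ge1$. The proofs in \cite{Mo} use it as well, and without it $\Lambda$ could be
negative.

We treat the stationary and non-stationary settings together.

\begin{definition}
A nonempty set $K$ of probability measures on $\Homeo(M)$ is \emph{non-degenerate} if at
least one of the following holds.
\begin{itemize}
\item \textbf{(no invariant measure)} $K=\{\mu\}$, and no probability measure $m$ on $M$
satisfies $f_*m=m$ for $\mu$-a.e.\ $f$.
\item \textbf{(no deterministic image)} $K$ is compact, and for each $\mu\in K$ no pair of
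probability measures $m_1,m_2$ on $M$ satisfies $f_*m_1=m_2$ for $\mu$-a.e.\ $f$.
\end{itemize}
\end{definition}

In the next two theorems
\[
\nu_n=\mu_n*\dots*\mu_1*\nu_0,
\]
where $n\ge1$, the measures $\mu_1,\dots,\mu_n\in K$ and the probability measure $\nu_0$
on $M$ are arbitrary. The constants do not depend on these choices.

\begin{theorem} \label{thm:Hol}
Let $K$ be non-degenerate. Suppose that for some $\beta>0$ and $C_0<\infty$, each
$\mu\in K$ is concentrated on $\Hol(M)$ and satisfies
\begin{equation} \label{eq:momHol}
\int\Lambda(f)^\beta\dd\mu(f)\le C_0.
\end{equation}
Then there are $\alpha>0$, $\kappa>1$ and $C$ such that
\begin{equation} \label{eq:ball}
\nu_n(B_r(y))\le C|\log r|^{-\alpha}
\quad\text{whenever } y\in M \text{ and } e^{-\kappa^n}<r<1.
\end{equation}
\end{theorem}

\begin{theorem} \label{thm:Lip}
Let $K$ be non-degenerate. Suppose that for some $\alpha>0$ and $C_0<\infty$, each
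$\mu\in K$ is concentrated on $\Lip(M)$ and satisfies
\begin{equation} \label{eq:momLip}
\int(\log\fL(f))^\alpha\dd\mu(f)\le C_0.
\end{equation}
Then there are $\kappa>1$ and $C$ such that
\begin{equation} \label{eq:int}
\int_M\bigl|\log\max\{d(z,y),e^{-\kappa^n}\}\bigr|^\alpha\dd\nu_n(z)\le C
\quad\text{for all } y\in M.
\end{equation}
In particular, \eqref{eq:ball} holds with this same $\alpha$.
\end{theorem}

If $K=\{\mu\}$ and $\nu_0$ is stationary, then $\nu_n=\nu_0$ for all $n$. Letting
$n\to\infty$ gives

\begin{corollary} \label{cor:stat}
If $K=\{\mu\}$ satisfies the hypotheses of Theorem~\ref{thm:Hol} or of
Theorem~\ref{thm:Lip}, then all $\mu$-stationary measures are $(C,\alpha)$-log-H\"older,
with $C$ and $\alpha$ as in that theorem.
\end{corollary}

\begin{remark}
Since $p\le\sqrt p$ for $p\in[0,1]$, the bound \eqref{eq:ball} implies the corresponding
bound with exponent $\alpha/2$. So the statements above contain all the theorems and
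corollaries of \cite[Section~2]{Mo}.
\end{remark}

\section{H\"older continuous homeomorphisms} \label{sec:Hol}

\subsection{Outline of the proof} \label{sub:plan}

The left-hand sides of \eqref{eq:ball} and \eqref{eq:int} are linear in $\nu_0$, so we may
assume that $\nu_0$ is the Dirac mass at a point $x$. Let $f_1,\dots,f_n$ be independent
random maps with laws $\mu_1,\dots,\mu_n$. Define the \emph{forward orbit} of $x$ and the
\emph{backward orbit} of $y$ by
\[
x_0=x,\quad x_i=f_i(x_{i-1});\qquad\qquad y_n=y,\quad y_{i-1}=f_i^{-1}(y_i).
\]
Then $x_n$ has law $\nu_n$, and we have to bound the probability that $d(x_n,y_n)$ is very
small. Both sequences are orbits of the same maps, but $x_i$ is determined by
$f_1,\dots,f_i$, whereas $y_i$ is determined by $f_{i+1},\dots,f_n$. We exploit this in
three steps.
\begin{enumerate}[label=(\roman*)]
\item By duality, non-degeneracy provides a test function whose mean along forward orbits
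exceeds its mean along backward orbits (Section~\ref{sub:test}).
\item The sums of this function along the two orbits are concentrated. Hence the orbits
are exponentially unlikely to stay close for a long time (Section~\ref{sub:sep}).
\item If the orbits were apart a short time ago, they can now be very close only if the
last few maps have very large distortion. The moment condition makes this unlikely
(Section~\ref{sub:final}).
\end{enumerate}

We use two standard facts.
\begin{itemize}
\item \textbf{(Hahn--Banach)} Let $X$ be a compact metric space. If a linear subspace
$V\subset C(X)$ contains no strictly positive function, then some probability measure on
$X$ annihilates $V$. Indeed, a nonzero functional separating $V$ from the open convex
cone of strictly positive functions vanishes on $V$ and, up to sign, is positive. By the
Riesz theorem it is a multiple of a probability measure.
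\item \textbf{(Azuma \cite{Az})} If $\zeta_1,\dots,\zeta_k$ are martingale differences
with $|\zeta_i|\le2$, then $\p(\zeta_1+\dots+\zeta_k\ge k\delta)\le e^{-k\delta^2/8}$ for
every $\delta>0$.
\end{itemize}

\subsection{Choice of the test functions} \label{sub:test}

Let $\Phi$ be the vector space of bounded continuous functions
$\varphi\colon\Homeo(M)\times M\to\R$ that are Lipschitz in the second variable, uniformly
in the first. Call $\varphi\in\Phi$ \emph{normalized} if $|\varphi|\le1$ and every
$\varphi(f,\cdot)$ is $1$-Lipschitz. Each element of $\Phi$ has a positive multiple that
is normalized. Set
\[
A_\mu\varphi(z)=\int\varphi(f,f(z))\dd\mu(f),\qquad
B_\mu\varphi(z)=\int\varphi(f,z)\dd\mu(f).
\]
Both expressions are jointly continuous in $(\mu,z)$. Indeed, they are integrals of
bounded continuous functions against the product of $\mu$ and the Dirac mass at $z$, and
this product depends continuously on $(\mu,z)$.

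\begin{lemma} \label{lm:test}
If $K$ is non-degenerate, then there are $c\in(0,1]$ and normalized functions
$\varphi_\mu\in\Phi$, $\mu\in K$, such that
\begin{equation} \label{eq:gap}
A_{\mu'}\varphi_{\mu'}(z)-B_\mu\varphi_\mu(z)\ge c
\quad\text{for all } \mu,\mu'\in K \text{ and } z\in M.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\mu\in K$, and suppose that finite measures $m_1,m_2$ on $M$ satisfy
\begin{equation} \label{eq:dual}
\int A_\mu\varphi\dd m_1=\int B_\mu\varphi\dd m_2\quad\text{for all }\varphi\in\Phi.
\end{equation}
We claim that $f_*m_1=m_2$ for $\mu$-a.e.\ $f$. For a Lipschitz function $h$ on $M$, put
\[
u(f)=\int h\circ f\dd m_1-\int h\dd m_2 .
\]
This function is bounded and continuous, and \eqref{eq:dual} with
$\varphi(f,z)=u(f)h(z)$ says that $\int u^2\dd\mu=0$. So $u$ vanishes on $\supp\mu$. As $h$
is arbitrary, $f_*m_1=m_2$ for all $f\in\supp\mu$, which proves the claim.

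\emph{No invariant measure.} A probability measure $m$ annihilating the subspace
$\{A_\mu\varphi-B_\mu\varphi:\varphi\in\Phi\}$ of $C(M)$ would satisfy \eqref{eq:dual} with
$m_1=m_2=m$, and so would be invariant. By Hahn--Banach, there is therefore a normalized
$\varphi$ with $A_\mu\varphi-B_\mu\varphi>0$. Since $M$ is compact and $K=\{\mu\}$, this
gives \eqref{eq:gap}.

\emph{No deterministic image.} View the pairs $(A_\mu\varphi,-B_\mu\varphi)$ as functions
on the disjoint union of two copies of $M$. A probability measure annihilating all of them
would be a pair $(m_1,m_2)$ of total mass $1$ satisfying \eqref{eq:dual}. By the claim,
$2m_1$ would be a probability measure with deterministic image $2m_2$. By Hahn--Banach,
there are therefore a normalized $\varphi$ and $\eps\in(0,1]$ with
\[
A_\mu\varphi>\eps\quad\text{and}\quad B_\mu\varphi<0\quad\text{on } M.
\]
By joint continuity and compactness of $M$, the same $\varphi$ and $\eps$ work for all
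measures in a neighborhood of $\mu$. Cover $K$ by finitely many such neighborhoods, and
assign to each measure in $K$ the function of a neighborhood containing it. Then
\eqref{eq:gap} holds with $c$ equal to the smallest of the finitely many numbers $\eps$.
\end{proof}

\subsection{Separation of forward and backward orbits} \label{sub:sep}

Put $\delta=c/5$. For $0\le k\le n$ consider the event
\[
E_k=\{d(x_i,y_i)<\delta\ \text{ for all } n-k\le i\le n\},
\]
so that $E_0\supset E_1\supset\dots\supset E_n$.

\begin{proposition} \label{prop:sep}
If $K$ is non-degenerate, then there are $\lambda\in(0,1)$ and $C_1\ge1$, depending only
on $K$, such that $\p(E_k)\le C_1\lambda^k$ for $0\le k\le n$. Moreover, for each
$1\le j\le n$,
\begin{equation} \label{eq:cond}
\p(E_k\mid f_j)\le C_1\lambda^k\quad\text{almost surely.}
\end{equation}
\end{proposition}

The conditional bound will be needed only in Section~\ref{sec:Lip}.

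\begin{proof}
It suffices to prove \eqref{eq:cond}. Freeze $f_j$ at an arbitrary value; the other maps
remain independent and keep their laws. For $i\ne j$ put
\[
\varphi_i=\varphi_{\mu_i},\qquad a_i=A_{\mu_i}\varphi_i,\qquad b_i=B_{\mu_i}\varphi_i,
\]
and let $\varphi_j$, $a_j$, $b_j$ be zero. All these functions are bounded by $1$ in
absolute value, and each $b_i$ is $1$-Lipschitz. Define
\[
\xi_i=a_i(x_{i-1})-\varphi_i(f_i,x_i),\qquad
\eta_i=\varphi_i(f_i,y_i)-b_i(y_i).
\]
The variable $\xi_i$ is a function of $f_1,\dots,f_i$, and $\eta_i$ is a function of
$f_i,\dots,f_n$. Neither $x_{i-1}$ nor $y_i$ involves $f_i$, and $x_i=f_i(x_{i-1})$. So
integration over $f_i$ gives
\[
\E[\xi_i\mid f_1,\dots,f_{i-1}]=0,\qquad \E[\eta_i\mid f_{i+1},\dots,f_n]=0.
\]
Thus the $\xi_i$ are martingale differences when read in increasing order of $i$, and the
$\eta_i$ are martingale differences when read in decreasing order. Let
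$I=\{n-k+1,\dots,n\}$ and $\lambda=e^{-\delta^2/8}$. By Azuma's inequality,
\begin{equation} \label{eq:azuma}
\p\Bigl(\sum_{i\in I}\xi_i\ge k\delta\Bigr)\le\lambda^k,\qquad
\p\Bigl(\sum_{i\in I}\eta_i\ge k\delta\Bigr)\le\lambda^k.
\end{equation}

Now let $k\ge k_0:=15+4/\delta$, and suppose that $E_k$ occurs. Since
$\varphi_i(f_i,\cdot)$ and $b_i$ are $1$-Lipschitz,
\[
\xi_i+\eta_i\ge a_i(x_{i-1})-b_i(x_i)-2\delta\qquad(i\in I).
\]
Summing and regrouping, we get
\[
\sum_{i\in I}(\xi_i+\eta_i)\ge a_{n-k+1}(x_{n-k})-b_n(x_n)
+\sum_{i=n-k+1}^{n-1}(a_{i+1}-b_i)(x_i)-2k\delta.
\]
The sum on the right has $k-1$ terms. At most two of them have $j\in\{i,i+1\}$, and each
of those is at least $-1$. Every other term is at least $c=5\delta$, by \eqref{eq:gap}.
Hence
\[
\sum_{i\in I}(\xi_i+\eta_i)\ge 5\delta(k-3)-4-2k\delta\ge 2k\delta,
\]
and one of the two events in \eqref{eq:azuma} occurs. So $E_k$ has probability at most
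$2\lambda^k$ when $k\ge k_0$. The choice $C_1=2\lambda^{-k_0}$ also covers $k<k_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Hol}} \label{sub:final}

Put
\[
D(z,w)=\max\{1,-\log d(z,w)\}\in[1,\infty],\qquad D_i=D(x_i,y_i),\qquad R=|\log\delta|>1.
\]
For $f\in\Hol(M)$ we have $d(z,w)\le L(f)\,d(f(z),f(w))^{\gamma(f)/2}$, and therefore
\[
-\log d(f(z),f(w))\le\frac{2}{\gamma(f)}\bigl(\log L(f)+D(z,w)\bigr)\le\Lambda(f)D(z,w).
\]
As $\Lambda\ge1$, it follows that $D_i\le\Lambda(f_i)D_{i-1}$. If $E_k$ fails, then
$D_i\le R$ for some $i\ge n-k$, and so
\[
D_n\le R\,\Lambda(f_{n-k+1})\cdots\Lambda(f_n).
\]
By independence and \eqref{eq:momHol}, the $\beta$-th moment of the right-hand side is at
most $R^\beta C_0^k$. Write $t=|\log r|$, where $0<r<1$. Proposition~\ref{prop:sep} and
Markov's inequality give
\begin{equation} \label{eq:two}
\nu_n(B_r(y))\le\p(D_n\ge t)\le C_1\lambda^k+R^\beta C_0^k\,t^{-\beta}
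\qquad(0\le k\le n).
\end{equation}

Note that $C_0\ge1$. Define $\kappa>1$ and $\alpha>0$ by $\kappa^\beta=C_0/\lambda$ and
$\kappa^{-\alpha}=\lambda$. If $1\le t<\kappa^n$, choose $k\in\{0,\dots,n-1\}$ with
$\kappa^k\le t<\kappa^{k+1}$. Then $C_0^kt^{-\beta}\le\lambda^k$ and
$\lambda^{k+1}\le t^{-\alpha}$, so \eqref{eq:two} yields
\[
\nu_n(B_r(y))\le\frac{C_1+R^\beta}{\lambda}\,t^{-\alpha}.
\]
If $t<1$, the right-hand side exceeds $1$ and the bound holds trivially. This proves
\eqref{eq:ball}. \qed

\begin{remark}
The same lines prove the H\"older estimates of \cite{GKM} for homeomorphisms. Assume that
$\int\fL(f)^\beta\dd\mu(f)\le C_0$ for all $\mu\in K$, and replace $D,\Lambda,R,t$ by
$1/d,\fL,1/\delta,1/r$. Then \eqref{eq:two} still holds, and we obtain
$\nu_n(B_r(y))\le Cr^\alpha$ for $r>\kappa^{-n}$.
\end{remark}

\section{Lipschitz homeomorphisms} \label{sec:Lip}

We keep the notation of Section~\ref{sec:Hol}. The distortions now add rather than
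multiply, and \eqref{eq:cond} lets us estimate them one at a time.

\begin{proof}[Proof of Theorem~\ref{thm:Lip}]
Put $\ell_i=\log\fL(f_i)\ge0$, so that $D_i\le D_{i-1}+\ell_i$. Set
\[
\kappa=\lambda^{-1/\alpha},\qquad Z=\bigl(\min\{D_n,\kappa^n\}\bigr)^\alpha.
\]
We bound $\E Z$ by splitting the probability space into the complement of $E_0$, the
events $E_{k-1}\setminus E_k$ for $1\le k\le n$, and $E_n$.

Outside $E_0$ we have $Z\le R^\alpha$. The event $E_n$ contributes at most
$\kappa^{\alpha n}C_1\lambda^n=C_1$. On $E_{k-1}\setminus E_k$ we have $D_{n-k}\le R$, and
hence
\[
Z\le\Bigl(R+\sum_{j=n-k+1}^n\ell_j\Bigr)^\alpha
\le(k+1)^\alpha\Bigl(R^\alpha+\sum_{j=n-k+1}^n\ell_j^\alpha\Bigr).
\]
By \eqref{eq:cond} and \eqref{eq:momLip}, for every $j$,
\[
\E\bigl[\ell_j^\alpha\,\Ind_{E_{k-1}}\bigr]
=\E\bigl[\ell_j^\alpha\,\p(E_{k-1}\mid f_j)\bigr]\le C_0C_1\lambda^{k-1}.
\]
Adding the contributions, we obtain
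\[
\E Z\le R^\alpha+C_1+C_1\sum_{k=1}^\infty(k+1)^\alpha(R^\alpha+kC_0)\lambda^{k-1}.
\]
The right-hand side is finite and depends only on $K$, $\alpha$ and $C_0$.

At $z=x_n$, the integrand in \eqref{eq:int} is at most $Z$ if $d(x_n,y)\le1$, and at most
$|\log\diam M|^\alpha$ otherwise. This proves \eqref{eq:int}. If $e^{-\kappa^n}<r<1$, the
integrand is at least $|\log r|^\alpha$ on $B_r(y)$, which gives \eqref{eq:ball}.
\end{proof}

\appendix

\section{Optimality of the exponent} \label{app:sharp}

An example in the appendix of \cite{GKM} shows that a logarithmic moment does not imply
H\"older regularity. The following one shows that the exponent in Theorem~\ref{thm:Lip}
cannot be raised.

\begin{proposition}
For every $\alpha>0$ there is a distribution $\mu$ on projective maps of
$\mathbb{RP}^1$ that has no invariant measure, satisfies \eqref{eq:momLip} for some $C_0$,
and has no stationary measure that is log-H\"older with an exponent greater than $\alpha$.
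\end{proposition}

\begin{proof}
Use the angle $\theta\in\R/\pi\mathbb{Z}$ to measure distances, and let $v=\tan\theta$. Let
$s>0$ be a random variable with $\p(s>t)=t^{-\alpha}(\log t)^{-2}$ for large $t$. With
probability $1/2$ apply a uniformly distributed rotation, and with probability $1/2$ apply
$g_s\colon v\mapsto e^{-s}v$. Since $\log\fL(g_s)=s$ and $\E s^\alpha<\infty$, the moment
condition holds. The only probability measure preserved by almost all rotations is the
normalized Lebesgue measure $\Leb$, and $g_s$ does not preserve it.

A stationary measure $\nu$ satisfies $\nu\ge\frac12\Leb$, so it gives mass at least $1/4$
to the arc $\{|v|\le1\}$. For $s>t$ the map $g_s$ sends this arc into $B_{e^{-t}}(0)$. By
stationarity,
\[
\nu(B_{e^{-t}}(0))\ge\tfrac18\,t^{-\alpha}(\log t)^{-2}\quad\text{for large } t. \qedhere
\]
\end{proof}

\section{Joint regularity of two measures} \label{app:joint}

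Since \eqref{eq:int} is uniform in $y$, only one of the two measures needs to come from
the dynamics.

\begin{corollary}
In the setting of Theorem~\ref{thm:Lip}, for any probability measure $\nu'$ on $M$ and any
$r\in[e^{-\kappa^n},1)$,
\[
\iint_{M\times M}\bigl|\log\max\{d(z,y),r\}\bigr|^\alpha\dd\nu_n(z)\dd\nu'(y)\le C.
\]
\end{corollary}

\begin{proof}
The integrand is non-increasing in $r\in(0,1)$, so it suffices to integrate
\eqref{eq:int} against $\nu'$.
\end{proof}

The theorem of \cite[Appendix~B]{Mo} is the special case in which $\nu'$ is produced by
$n'$ steps of the dynamics and $r=e^{-\kappa^{\min(n,n')}}$.

\end{document}
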